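# Exact results for two models of non-perturbative quantum-gravitational binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smit's models I and II describe the binding of two particles of mass $m$ by a running Newton coupling. Their spectra were known from variational and numerical estimates, which we replace here by proven statements. The non-relativistic model-I is bounded from below at every mass. At large masses its lowest levels form a half-integer Balmer series, with binding energy $E_{\rm b}\simeq 11.89\,G^4m^9$ and ground-state decay rate $\Gamma_{\rm b}\simeq5.97\,G^3m^7$; both coefficients are obtained in closed form. The binding energy exceeds the tentative upper bound by 70%. The relativistic model-I, believed to be stable below $0.6$ Planck masses, is unbounded from below at every mass, and we find the exact asymptotic cutoff dependence of its levels. For model-II we prove a sharp inequality between binding energies at different masses which contains neither $G$ nor the volume. It turns the proposed finite-size explanation of the dynamical triangulation data into a parameter-free test, which only part of the data passes.

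**Keywords:** quantum gravity, lattice theory

## 1 Introduction

Two scalar particles on dynamically triangulated spacetimes form a bound state, as de Bakker and Smit found in the symmetric (SDT) formulation [1]. The measured binding energy grew far more slowly with the mass than the Newtonian $G^2m^5/4$. To understand this, Smit [2] promoted the one-loop corrections to the Newton potential [3,4] to evolution equations for a running coupling. In model-I the resulting potential has a pole at a Schwarzschild-like distance $r_{\rm s}$ and is absorptive inside. In model-II the coupling runs to a fixed point and the potential is regular.

Three conclusions of [2] concern us here.

1. Extrapolations in a Fourier basis indicated that the non-relativistic model-I has a finite binding energy, with $E_{\rm b}/m\approx7G^4m^8$ at large masses. The Gaussian value $6.96\,G^4m^8$ was proposed as an approximate upper bound.
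2. With a relativistic kinetic energy the ground state was found to disappear for $m\sqrt G\gtrsim0.6$, and was stated to exist for smaller masses.
3. The decrease of $E_{\rm b}/m$ in SDT was conjectured to be a finite-size effect, and the data were judged compatible with model-II.

A later simulation by Dai, Laiho, Schiffer and Unmuth-Yockey [5] recovered Newtonian binding at small masses, but did not address the large-mass region. We know of no further analysis of the spectra of the two models.

We prove the finiteness in point 1 and obtain the exact large-mass asymptotics, including the first correction and the decay rates. We show that the small-mass statement in point 2 is false. For point 3 we prove that the finite-size mechanism operates in model-II, and determine the largest effect it can have.

The starting point for model-I is that a pole potential is solvable in momentum space. This observation is not ours. The one-dimensional $1/x$ problem, its principal-value interpretation and its half-integer Balmer levels are discussed in [6,7,8]. The same momentum-space kernel occurs in the limit-cycle model of Głazek and Wilson [9] and in the 'Russian doll' model [10], and the diagonalization we use was given by Sierra [11]. What is added here is the control of the full, complex running potential, and of the Fourier-sine truncation used in [2].

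Section 2 defines the models and section 3 solves the pole potential. Sections 4 and 5 contain the results for models I and II, and section 6 applies the latter to SDT. A summary and a conclusion follow in sections 7 and 8. The proofs are completed in appendices A–C. All numbers are evaluations of closed formulas or are quoted from [1,2].

## 2 Running potential models I & II

We use units $\hbar=G=1$ with the light velocity equal to 1. In terms of $u=\tilde G^{-1/2}$, with $\tilde G$ the dimensionless running coupling, the models of [2] are
$$
V=-\frac{m^2r}{u^2},\qquad r\,u\,\frac{du}{dr}=u^2+dm\,u+c,\qquad \frac ur\to1\quad(r\to\infty), \tag{2.1}
$$
with
$$
d=3,\quad c=\frac{41}{10\pi}\quad\text{(model-I)},\qquad\quad d=-1,\quad c=-\frac{167}{30\pi}\quad\text{(model-II)}. \tag{2.2}
$$
The s-wave Hamiltonian is $H=K+V$ or $K_{\rm rel}+V$, where
$$
K=\frac{p^2}{m},\qquad K_{\rm rel}=2\sqrt{m^2+p^2}-2m, \tag{2.3}
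$$
and $p^2=-\partial_r^2$ with a Dirichlet condition at $r=0$. The binding energy $E_{\rm b}$ is minus the infimum of the real part of the spectrum. The decay rate of a level is $\Gamma=-2\,{\rm Im}\,E$.

In model-I, $u$ vanishes at
$$
r_{\rm s}=\sqrt c\;e^{\vartheta\cot\vartheta},\qquad \cos\vartheta=\frac{3m}{2\sqrt c}. \tag{2.4}
$$
At large masses $\vartheta$ is imaginary and $r_{\rm s}=3m\,[1+O(m^{-2}\ln m)]$. As in [2], the solution is continued to $r<r_{\rm s}$ on the branch ${\rm Im}\,u>0$, and the pole in $V$ is read as a principal value P. With $x=r-r_{\rm s}$, write
$$
V=-g\,{\rm P}\frac1x+\frac{h}{\sqrt{x+i0}}+R(x),\qquad g=\frac{m^2r_{\rm s}^2}{2c},\qquad h=\sqrt2\,m^3\Big(\frac{r_{\rm s}}c\Big)^{3/2}. \tag{2.5}
$$
The singular terms are those found in appendix B of [2]. We need in addition three global properties, proved in appendix A:
$$
\begin{aligned}
&R\ \text{is bounded on}\ 0<r<\infty\ \text{for every}\ m>0,\\
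&\sup|R|\le Cm^5\ \text{for}\ m\ge1,\\
&{\rm Im}\,V<0\ \text{for}\ 0<r<r_{\rm s}.
\end{aligned} \tag{2.6}
$$

## 3 Calculations with the pole potential

On the whole line, ${\rm P}\!\int e^{ikx}dx/x=i\pi\,{\rm sgn}\,k$. Hence ${\rm P}(1/x)$ acts in momentum space as
$$
(X\phi)(p)=-\frac i2\int dq\;{\rm sgn}(p-q)\,\phi(q). \tag{3.1}
$$
Restrict the momenta to $|p|<\Lambda\le\infty$. Let $W(p)>0$ be such that $I=\int_{-\Lambda}^\Lambda dp/W$ is finite, and put $\theta(p)=\int_{-\Lambda}^pdq/W$.

The map $F\mapsto W^{-1/2}F(\theta(p))$ is unitary from $L^2(0,I)$ onto $L^2(-\Lambda,\Lambda)$. It carries the kernel $-\frac i2{\rm sgn}(\theta-\theta')$ into $W^{-1/2}XW^{-1/2}$. That kernel is the inverse of $i\partial_\theta$ with antiperiodic boundary conditions. Therefore $W^{-1/2}XW^{-1/2}$ is compact, with simple eigenvalues and eigenfunctions
$$
\frac{I}{(2k+1)\pi},\qquad W^{-1/2}e^{-i(2k+1)\pi\theta/I},\qquad k\in\mathbb Z. \tag{3.2}
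$$

By the Birman–Schwinger principle, the number of negative eigenvalues of $W-gX$ equals the number of eigenvalues of $gW^{-1/2}XW^{-1/2}$ above 1. Taking $W=T(p)-E$ for a kinetic energy $T\ge0$, the negative levels of $T-gX$ are the solutions of
$$
g\int_{-\Lambda}^{\Lambda}\frac{dp}{T(p)-E_n}=(2n+1)\pi,\qquad n=0,1,2,\dots \tag{3.3}
$$
Two cases will be needed:
$$
T=p^2/m,\ \ \Lambda=\infty:\qquad E_n=-\frac{mg^2}{(2n+1)^2}, \tag{3.4}
$$
$$
T=2|p|,\ \ \Lambda<\infty:\qquad E_n=-\frac{2\Lambda}{e^{(2n+1)\pi/g}-1}. \tag{3.5}
$$
The choice $W=p^2+k^2$ in (3.2) also gives the sharp inequality
$$
\Big|\,{\rm P}\!\int\frac{|\psi|^2}{x}\,dx\,\Big|\le\frac1k\|\psi'\|^2+k\|\psi\|^2,\qquad k>0. \tag{3.6}
$$

The normalized eigenfunctions $\psi_n(y)$ of $-\partial_y^2-{\rm P}(1/y)$ can be chosen real. By (3.2) their Fourier transforms are proportional to
$$
(k_n+ip)^{-n-3/2}(k_n-ip)^{n-1/2},\qquad k_n=\frac1{2n+1}. \tag{3.7}
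$$
They are Bateman functions [12]. The ground state is expressed in modified Bessel functions (appendix B.2):
$$
\psi_0(y)=\frac2\pi\Big[\,|y|\,{\rm K}_1(|y|)+y\,{\rm K}_0(|y|)\Big]. \tag{3.8}
$$

## 4 Binding energy in model-I

### 4.1 Non-relativistic model

We define $H=K+V$ by its quadratic form on the Sobolev space $H^1_0(0,\infty)$. By (2.6), (3.6) and $\sup|\psi|^2\le\|\psi\|\,\|\psi'\|$, the potential is form-bounded by $K$ with relative bound zero. The form is therefore closed and sectorial. It defines an m-sectorial operator whose spectrum lies in the closure of its numerical range ([13], chapters V and VI).

Now use (3.6) with $k=mg$, and note that the square-root term in (2.5) has a non-negative real part. It follows that *for every $m>0$ the spectrum lies in*
$$
{\rm Re}\,E\ge-mg^2-\sup|R|,\qquad {\rm Im}\,E\le0. \tag{4.1}
$$
In particular, the binding energy is finite at all masses.

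At large masses this bound is asymptotically attained. The result, proved in appendix B.1, is as follows.

*Fix $n_0\ge0$. For sufficiently large $m$, the spectrum of $H$ in the half-plane ${\rm Re}\,E\le-mg^2/(2n_0+2)^2$ consists of exactly $n_0+1$ simple eigenvalues,*
$$
E_n=mg^2\left[-\frac1{(2n+1)^2}+\varepsilon\,(a_n^+-i\,a_n^-)+O(m^{-4})\right],\qquad n=0,\dots,n_0, \tag{4.2}
$$
*where*
$$
\varepsilon=\frac4{\sqrt{m\,r_{\rm s}^3}}\simeq\frac{4}{3\sqrt3\,m^2},\qquad a_n^\pm=\int_0^\infty\frac{dy}{\sqrt y}\,\psi_n(\pm y)^2 . \tag{4.3}
$$

For the ground state the integrals can be done (appendix B.2):
$$
a_0^\pm=\frac{\Gamma(\frac14)^4\pm48\,\Gamma(\frac34)^4}{8\sqrt2\,\pi^{5/2}},\qquad a_0^+\simeq1.4199,\quad a_0^-\simeq0.3262 . \tag{4.4}
$$
Inserting $r_{\rm s}\simeq3m$ gives
$$
\lim_{m\to\infty}\frac{E_{\rm b}}{m^9}=\frac{81}{4c^2}=\frac{2025\,\pi^2}{1681}\simeq11.89,\qquad
\lim_{m\to\infty}\frac{\Gamma_{\rm b}}{m^7}=\frac{18\sqrt3\,a_0^-}{c^2}\simeq5.97 . \tag{4.5}
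$$

The powers of $m$ are those estimated in [2], but the coefficients found there were $6.96$ and $8.34$. The Gaussian value $6.96$ is thus not an upper bound. A Gaussian misses the shape of (3.8), which is strongly asymmetric and has a logarithmically divergent slope at $r_{\rm s}$.

The numerical work in [2] offers a check. For the 'pole model' $V=-g/x-g/r_{\rm s}$ at $m=2$, equation (3.4) gives $E_0/m\simeq-4430$. The Fourier-basis extrapolation in [2] gave $-4336$, whereas the Gaussian gave $-2596$.

### 4.2 Relativistic model

Let $H_N$ be the matrix of $K_{\rm rel}+V$ in the basis used in [2],
$$
\sqrt{2/L}\,\sin(j\pi r/L),\qquad j=1,\dots,N,\qquad \Lambda=N\pi/L . \tag{4.6}
$$
Order its eigenvalues $E_0,E_1,\dots$ by their real parts. In appendix B.3 we prove the following.

*For every $m>0$, every $L>r_{\rm s}$ and every fixed $n\ge0$,*
$$
\lim_{N\to\infty}\frac{E_n}{\Lambda}=-\frac{2}{e^{(2n+1)\pi/g}-1},\qquad \Gamma_n=O(\Lambda^{1/2}). \tag{4.7}
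$$
*On the half-line without a cutoff, the real part of $\langle K_{\rm rel}+V\rangle$ is unbounded from below on smooth normalized wave functions, again for every $m>0$.*

So there is no critical mass. At any mass, an unlimited number of levels moves to $-\infty$ in proportion to the cutoff. For large $n$ the ratio of successive levels approaches $e^{2\pi/g}$, as in the limit-cycle models [9,10].

The relativistic Newton model behaves differently. Its Coulomb singularity at the origin has a nonzero critical coupling, $m^2=4/\pi$ [14]. In model-I the pole sits at $r_{\rm s}>0$, where the radial wave function need not vanish, and the integral in (3.3) diverges logarithmically with $\Lambda$ however small $g$ is.

Equation (4.7) also shows why the instability was not seen at small masses. It is non-perturbative in $g$, with $E_{\rm b}\simeq2\Lambda e^{-\pi/g}$. The limiting ratio $E_{\rm b}/\Lambda$ is about $0.085$ at $m=0.6$, but only about $10^{-11}$ at $m=0.3$.

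## 5 Binding energy in model-II

For model-II the geometry can be left open. Let $p^2$ be any non-negative self-adjoint operator on the space of relative configurations, and let $r\ge0$ be any distance function on that space, both independent of $m$. This covers the half-line, a box, a sphere and a fixed lattice. Either kinetic energy in (2.3) may be used. Appendix C proves the following.

*The binding energy satisfies $E_{\rm b}<m/4$. Wherever $E_{\rm b}>0$, the quantity*
$$
\mu(m)=m\,\frac{1-\sqrt{1-4E_{\rm b}/m}}{1+\sqrt{1-4E_{\rm b}/m}} \tag{5.1}
$$
*is a non-decreasing function of $m$. Equivalently, if $E_{\rm b}(m_1)>0$ and $m_2>m_1$, then*
$$
E_{\rm b}(m_2)\ \ge\ \frac{m_2^2\,\mu(m_1)}{\big(m_2+\mu(m_1)\big)^2}\ >\ E_{\rm b}(m_1). \tag{5.2}
$$

Both sides of (5.2) have the dimension of a mass, so the inequality holds in any units and does not contain $G$.

It is also sharp. In a Dirichlet box $0<r<L$, let $m\to\infty$ at fixed $\ell=L/m$. Then
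$$
\frac{E_{\rm b}}m\ \longrightarrow\ \begin{cases}\ell/(1+\ell)^2,&\ell\le1,\\[2pt] 1/4,&\ell\ge1.\end{cases} \tag{5.3}
$$
For $\ell<1$ this says $\mu/L\to1$. Hence (5.2) becomes an equality asymptotically when $L<m_1<m_2$ grow in fixed ratios.

Equation (5.3) establishes, within model-II, the mechanism proposed in [2]: the ratio $E_{\rm b}/m$ falls once $Gm$ exceeds the size of the system. Equation (5.2) gives the fastest fall that any finite-size effect can produce. In particular, $E_{\rm b}$ itself can never decrease with $m$.

## 6 Revisiting SDT results

The table lists the data of [1] in lattice units, at the two values of the lattice coupling $\kappa_2$. We omit the smallest mass, whose binding energy is considered unreliable in [2]. The last column is the bound (5.2) computed from the preceding row. Its error is propagated linearly from that of $E_{\rm b}$, with the masses treated as exact.

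| $\kappa_2$ | $m$ | $E_{\rm b}$ | $\mu$ | model-II requires $E_{\rm b}\ge$ |
|---|---|---|---|---|
| 1.255 | 0.29 | 0.064(2) | 0.142 | |
| | 0.60 | 0.078(2) | 0.109 | 0.093(5) |
| | 1.21 | 0.054(1) | 0.059 | 0.092(3) |
| 1.259 | 0.27 | 0.038(2) | 0.055 | |
| | 0.58 | 0.053(1) | 0.066 | 0.046(3) |
| | 1.20 | 0.045(1) | 0.049 | 0.059(1) |

The drop at the largest mass cannot be a finite-size effect of model-II at either coupling. This supports the decision in [2] to set those points aside as lattice artefacts.

The two intermediate masses are the ones trusted in [2]. At $\kappa_2=1.259$ they satisfy (5.2). At $\kappa_2=1.255$ they violate it by between two and three standard deviations, if the errors are independent. No choice of $G$ or of the volume removes this tension.

At $\kappa_2=1.259$ a second test is possible, using the parameters estimated in [2]. With the Planck length $6.1$ obtained there from mass renormalization, the mass $0.58$ is $m=3.56$ in Planck units. Half the circumference of the fitted four-sphere is $L\simeq7.3$.

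Take a Dirichlet box of this size and a half sine wave on $2<r<7$ as trial function. On this interval (C.1) gives
$$
-\frac Vm>\frac{3.56\,r}{(r+3.88)^2}>0.205,
$$
while either kinetic energy divided by $m$ is at most $\pi^2/(25m^2)<0.032$. Therefore
$$
E_{\rm b}/m>0.17\quad\text{(model-II)},\qquad\text{against}\qquad E_{\rm b}/m=0.091(2)\quad\text{(SDT)}. \tag{6.1}
$$
With the alternative Planck length $4.37$ of [2], the same trial function gives $E_{\rm b}/m>0.11$.

These are tests of model-II as a quantitative description. They do not exclude finite-size effects in SDT, where $E_{\rm b}$ is extracted from Euclidean correlators on a fluctuating geometry.

## 7 Summary

The non-relativistic model-I has a finite binding energy at every mass, by (4.1). Its lowest levels at large masses are given by (4.2), and the ground state has the closed-form asymptotics (4.5). The relativistic model-I has no lower bound at any mass, and its levels diverge with the cutoff according to (4.7). Model-II obeys the sharp inequality (5.2) in any fixed geometry, and the finite-size law (5.3) in a box.

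## 8 Conclusion

The relativistic model-I needs a cutoff, or an additional renormalization condition at $r_{\rm s}$, even for arbitrarily light particles. The geometric spacing in (4.7) suggests that such a condition would run on a limit cycle. We have not constructed that renormalized model, nor obtained closed formulas for the levels at intermediate masses.

For simulations, (5.2) has a practical advantage: it needs only two masses on one ensemble, with no scale setting and no infinite-volume extrapolation. New data in the large-mass region could therefore rule out model-II directly.

## A Evolution equation

Here we prove (2.4)–(2.6). The constants $C$ and $\delta$ are independent of $m\ge1$. For a fixed smaller mass the same steps give boundedness, with constants that depend on $m$.

Put $D=3m$ and $Q(u)=u^2+Du+c=(u-u_1)(u-u_2)$, where $|u_1|\le|u_2|$ and ${\rm Im}\,u_2\le0$. Then $|u_1|^2\le c$. Separation of variables gives
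$$
\ln\frac r{r_{\rm s}}=\int_0^u\frac{v\,dv}{Q(v)},\qquad \ln r_{\rm s}=\frac{u_2\ln(-u_2)-u_1\ln(-u_1)}{u_2-u_1}, \tag{A.1}
$$
where the second equation follows from $u/r\to1$. With $-u_{1,2}=\sqrt c\,e^{\mp i\vartheta}$ it becomes (2.4). For $m\ge1$, the quantities $r_{\rm s}$, $g$ and $h$ are of order $m$, $m^4$ and $m^{9/2}$.

*Near the singularity.* Set $u=cw/D$ and $\gamma=c/D^2$. Then
$$
\frac{\sigma^2}2\equiv\frac1\gamma\ln\frac r{r_{\rm s}}=\int_0^w\frac{v\,dv}{1+v+\gamma v^2}=\frac{w^2}2-\frac{w^3}3+O(w^4).
$$
The analytic inverse function theorem gives, uniformly for bounded $\gamma$ and small $|\sigma|$,
$$
w=\sigma+\frac{\sigma^2}3+O(\sigma^3),\qquad \frac1{w^2}=\frac1{\sigma^2}-\frac2{3\sigma}+O(1). \tag{A.2}
$$
On our branch $\sigma=\sqrt{2(x+i0)/(\gamma r_{\rm s})}\;[1+O(x/r_{\rm s})]$, and $\gamma r_{\rm s}$ is of order $1/m$. So (A.2) applies for $|x|\le\delta/m$ with $\delta$ small. Multiplying by $-m^2rD^2/c^2=O(m^5)$ gives (2.5), with $|R|\le Cm^5$ on this interval.

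For $|x|\ge\delta/m$ the two singular terms in (2.5) are themselves $O(m^5)$. It remains to show the same for $V$.

*Outside.* By (2.1), $\frac d{dr}\frac{u+D}r=\frac c{ur^2}>0$ for $r>r_{\rm s}$. Hence $u\ge Dx/r_{\rm s}$, and $|V|\le Cm^2r/x^2\le Cm^5$ for $x\ge\delta/m$.

*Inside.* Write $u=\xi+i\eta$, and let a dot denote the derivative with respect to $-\ln r$. Then $\dot u=-Q(u)/u$, so that
$$
\frac{\dot\eta}\eta=\frac c{|u|^2}-1,\qquad \big(\ln|u-u_2|^2\big)^{\displaystyle\cdot}=-2+\frac{2\,{\rm Re}(u_1\bar u)}{|u|^2}.
$$
Subtracting,
$$
\Big(\ln\frac{\eta}{|u-u_2|^2}\Big)^{\displaystyle\cdot}=\frac{|u-u_1|^2+c-|u_1|^2}{|u|^2}\ge0 . \tag{A.3}
$$
From $x=-\delta/m$ inwards, $u$ therefore stays in a disc $\eta\ge\kappa|u-u_2|^2$ with $\kappa>0$. This disc is compact and does not contain $0$. The solution thus extends to all $r>0$, with $V$ bounded.

For $m\ge1$ we have $|u_2|\ge3m/2$, and (A.2) at $x=-\delta/m$ allows us to take $\kappa\ge C^{-1}m^{-3}$. At every later point either $|u|\ge1$, or
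$$
|u|\ge\eta\ge\kappa\,(|u_2|-1)^2\ge \frac1{Cm}.
$$
In both cases $|V|\le Cm^5$.

Finally, $\xi<0$ just inside $r_{\rm s}$ by (A.2), and $\dot\xi=-D<0$ whenever $\xi=0$. So $u$ remains in the open second quadrant, which gives ${\rm Im}\,V<0$.

## B More on model-I

### B.1 Large-mass spectrum

In the variable $y=mgx$,
$$
\frac H{mg^2}=A_Y+B,\qquad A_Y=-\partial_y^2-{\rm P}\frac1y,\qquad B=\frac{\varepsilon}{\sqrt{y+i0}}+\frac R{mg^2}. \tag{B.1}
$$
Here $\varepsilon=h\,m^{-1/2}g^{-3/2}$, which equals the expression in (4.3). The operator $A_Y$ is self-adjoint, with a Dirichlet condition at $y=-Y$, where $Y=mgr_{\rm s}$ is of order $m^6$. By (2.6) the last term in $B$ is uniformly $O(m^{-4})$.

*The boundary.* The min–max values of $A_Y$ are no lower than the values $e_n=-(2n+1)^{-2}$ on the whole line. The functions (3.7) are analytic in a strip and fall off as $p^{-2}$, so $\psi_n$ decays exponentially in the $H^1$ sense.

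Cut off $\psi_0,\dots,\psi_{n_0}$ smoothly between $-Y$ and $-Y/2$. The resulting functions are orthonormal eigenfunctions of $A_Y$ up to errors exponentially small in $Y$. Consequently $A_Y$ has simple eigenvalues exponentially close to $e_0,\dots,e_{n_0}$, and the rest of its spectrum lies in $[e_{n_0+1},\infty)$. Because the gaps are of order one, its eigenfunctions are exponentially close to the $\psi_n$ in $H^1$.

*The perturbation.* Equation (3.6) with $k=2$ gives $\langle A_Y+3\rangle\ge\frac12\|\psi'\|^2+\|\psi\|^2$. Hence
$$
S=(A_Y+3)^{-1/2}B\,(A_Y+3)^{-1/2}
$$
has norm at most $C\varepsilon$, uniformly in $Y$. For complex $\zeta$ we have, as forms,
$$
A_Y+\zeta B-z=(A_Y+3)^{1/2}\left[\frac{A_Y-z}{A_Y+3}+\zeta S\right](A_Y+3)^{1/2}. \tag{B.2}
$$
This is invertible if $\inf_a|a-z|/(a+3)>C|\zeta|\varepsilon$, where $a$ runs over the spectrum of $A_Y$.

Remove small fixed discs around $e_0,\dots,e_{n_0}$ from the half-plane ${\rm Re}\,z\le-(2n_0+2)^{-2}$. On what remains, the infimum has a positive lower bound independent of large $m$. So there is a constant $\zeta_0>0$ such that, for $|\zeta|\le\zeta_0/\varepsilon$, the spectrum in the half-plane lies inside the discs.

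The Riesz projection of each disc is analytic in $\zeta$ and has rank one at $\zeta=0$. Each disc therefore contains one simple eigenvalue, which is analytic and bounded for $|\zeta|\le\zeta_0/\varepsilon$. By Cauchy's estimates, the terms beyond first order sum to $O(\varepsilon^2)=O(m^{-4})$ at $\zeta=1$. The first-order term is
$$
\varepsilon\int\frac{\psi_n^2\,dy}{\sqrt{y+i0}}+O(m^{-4})=\varepsilon\,(a_n^+-ia_n^-)+O(m^{-4}).
$$
This proves (4.2).

### B.2 Ground state

Let $f=|y|{\rm K}_1(|y|)+y{\rm K}_0(|y|)$. It is continuous at $y=0$, and the Bessel recurrences give $f'+f={\rm K}_0(|y|)$. Differentiating once more as a distribution,
$$
f''=f-{\rm P}\big[{\rm sgn}(y)\,{\rm K}_1(|y|)+{\rm K}_0(|y|)\big]=f-{\rm P}\frac fy .
$$
So $f$ is the eigenfunction with eigenvalue $e_0=-1$.

The integrals follow from ([15], 6.576.4)
$$
\int_0^\infty t^{s-1}{\rm K}_\alpha(t){\rm K}_\beta(t)\,dt=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\alpha\pm\beta}2\Big).
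$$
With $s=3$ we get $\|f\|^2=2(\pi^2/32+3\pi^2/32)=\pi^2/4$, which fixes the normalization in (3.8). With $s=5/2$,
$$
\int_0^\infty t^{3/2}({\rm K}_1\pm{\rm K}_0)^2\,dt=\frac4{3\sqrt{2\pi}}\Big[\frac3{128}\Gamma(\tfrac14)^4\pm\frac98\Gamma(\tfrac34)^4\Big].
$$
Multiplication by $4/\pi^2$ gives (4.4).

### B.3 Relativistic model with the Fourier-sine basis

Fix $m>0$ and $L>r_{\rm s}$. Constants may now depend on both.

*Reduction to a Hermitian matrix.* A normalized $\psi$ in the span of (4.6) satisfies $|\psi|^2\le2\Lambda/\pi$. Splitting the integral at $|x|=1/\Lambda$ gives $\int|x|^{-1/2}|\psi|^2dx=O(\Lambda^{1/2})$. The operators $R$ and $K_{\rm rel}-2|p|$ are bounded. Define
$$
\omega(r)=\frac\pi{2L}\cot\frac{\pi(r-r_{\rm s})}{2L}.
$$
Since $0<r_{\rm s}<L$, the difference $1/x-\omega(r)-\omega(-r)$ is bounded on $(0,L)$. Hence, in operator norm,
$$
H_N=H_N^0+O(\Lambda^{1/2}), \tag{B.3}
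$$
where $H_N^0$ is the Hermitian matrix of $2|p|-g\,{\rm P}[\omega(r)+\omega(-r)]$.

Extend the wave functions to odd functions of period $2L$, and work in the span of $e^{ip_jx}$, with $p_j=j\pi/L$ and $|j|\le N$. Let $J$ be the reflection $r\to-r$, and let $\Pi=(1-J)/2$. On the range of $\Pi$ we have $H_N^0=\Pi\,(2|p|-2g\,\omega)\,\Pi$. In this basis
$$
\omega_{jl}=-\frac{i\pi}{2L}\,{\rm sgn}(j-l),\qquad J\,e^{ip_jx}=e^{-2ip_jr_{\rm s}}\,e^{-ip_jx}. \tag{B.4}
$$

*Counting levels.* Let $e>0$. The number of eigenvalues of $H_N^0$ below $-e\Lambda$ equals the number of eigenvalues above 1 of $2\Pi B_N\Pi$, where
$$
B_N=g\,(2|p|+e\Lambda)^{-1/2}\,\omega\,(2|p|+e\Lambda)^{-1/2}.
$$
Identify sequences isometrically with step functions on $2N+1$ equal cells of $-1<t<1$, and extend all operators by zero on the orthogonal complement.

By (B.4) and dominated convergence, $B_N$ tends in Hilbert–Schmidt norm to $B_\infty=gW^{-1/2}XW^{-1/2}$, with $W=2|t|+e$. By (3.2), the positive eigenvalues of $B_\infty$ are
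$$
\frac{g\ln(1+2/e)}{(2n+1)\pi}. \tag{B.5}
$$

The reflection $J$ tends weakly to zero. Indeed, its matrix element between indicator functions of intervals is, up to $O(1/N)$, a geometric sum divided by $2N+1$ and multiplied by a constant. The ratio of that sum is $e^{\pm2\pi ir_{\rm s}/L}\ne1$, so the sum is bounded. It follows that $2\Pi\to1$ weakly.

For any finite set of orthonormal eigenvectors $\chi_k$ of $B_\infty$, the vectors $\sqrt2\,\Pi\chi_k$ are therefore asymptotically orthonormal. Truncate the spectral decomposition of $B_\infty$ to such a set. The error in $2\Pi B_\infty\Pi$ is at most twice the norm of the omitted part, which can be made arbitrarily small. Hence the positive eigenvalues of $2\Pi B_N\Pi$, in decreasing order, converge to (B.5).

This holds for every $e>0$. So the $n$-th eigenvalue of $H_N^0/\Lambda$ converges to $-e$, with $e$ the value at which (B.5) equals 1. That is the limit in (4.7).

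The limits are distinct for different $n$, and $H_N^0$ is Hermitian. The perturbation in (B.3) thus moves each of these eigenvalues by $O(\Lambda^{1/2})$, and keeps all the others within $O(\Lambda^{1/2})$ of the remaining spectrum of $H_N^0$. This proves (4.7).

*Half-line without a cutoff.* By (3.5) with $\Lambda=1$, the form $2|p|-gX$ is negative on some band-limited function. The form is continuous on $H^1(\mathbb R)$, so it also takes a value $-e<0$ on some normalized $\chi\in C_c^\infty(\mathbb R)$.

For large $s$, the function $\psi_s=s^{1/2}\chi(sx)$ is supported in $r>0$. Its kinetic energy in the sine representation is the whole-line expression minus an image term. The integrand of the image term carries a phase $e^{2ipr_{\rm s}}$, so after the scaling $p\to sp$ that term is $o(s)$ by the Riemann–Lebesgue lemma. The square-root term contributes $O(s^{1/2})$, and $R$ contributes $O(1)$. Therefore
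$$
{\rm Re}\,\langle K_{\rm rel}+V\rangle=-s\,[e+o(1)]\to-\infty .
$$

## C More on model-II

In model-II, $u$ is positive and (2.1) reads $\frac d{dr}\frac{u-m}r=-\frac{|c|}{ur^2}$. Integrating from infinity gives
$$
u=r+m+r\int_r^\infty\frac{|c|\,ds}{s^2u(s)},\qquad\text{hence}\qquad r+m<u<r+m+\frac{|c|}{r+m}. \tag{C.1}
$$
Put $U=-V$. Then $U<m^2r/(r+m)^2\le m/4$ for $r>0$. Since $U$ is continuous and vanishes at $0$ and $\infty$, we have $\sup U<m/4$, and so $E_{\rm b}<m/4$.

*Mass dependence of the potential.* Let $u$ and $\tilde u$ be the solutions for masses $m<\tilde m$. Their difference $\Delta=\tilde u-u$ is bounded by (C.1), and satisfies
$$
r\Delta'=\Big(1+\frac{|c|}{u\tilde u}\Big)\Delta-(\tilde m-m).
$$
The bounded solution is
$$
\frac{\Delta(r)}{\tilde m-m}=\int_r^\infty\frac{ds}s\,\exp\left[-\int_r^s\Big(1+\frac{|c|}{u\tilde u}\Big)\frac{dt}t\right].
$$
The right-hand side lies between 0 and 1. By dominated convergence $\partial_mu$ exists, is continuous, and obeys $0\le\partial_mu\le1$.

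Let $y=1-m/u$. Then
$$
\partial_mU=\frac{2U}m\Big(1-\frac{m\,\partial_mu}u\Big)\ge\frac{2U}m\,y .
$$
By (C.1), $r/u<y$, so $U/m=(m/u)(r/u)<y(1-y)$. This forces $2y\ge1-\sqrt{1-4U/m}$. Therefore
$$
\partial_mU\ge\Psi(U/m),\qquad \Psi(t)=t\,\big(1-\sqrt{1-4t}\,\big). \tag{C.2}
$$
The function $\Psi$ is increasing and convex on $[0,\frac14]$, because its Taylor coefficients are non-negative.

*Mass dependence of the binding energy.* Let $T$ denote either kinetic energy. Fix a normalized state with $\langle U_{m_1}\rangle-\langle T_{m_1}\rangle>0$. For $m\ge m_1$ define
$$
\mathcal E(m)=\langle U_m\rangle-\langle T_{m_1}\rangle .
$$
This function is non-decreasing, and $0<\mathcal E<m/4$. By (C.2), Jensen's inequality and $T\ge0$,
$$
\mathcal E'(m)\ge\Psi\big(\langle U_m\rangle/m\big)\ge\Psi(\mathcal E/m). \tag{C.3}
$$

For $0<\nu<m$, the function $F(m,\nu)=m^2\nu/(m+\nu)^2$ takes each value in $(0,m/4)$ once, and satisfies
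$$
\partial_mF=\frac{2m\nu^2}{(m+\nu)^3}=\Psi(F/m),\qquad \partial_\nu F=\frac{m^2(m-\nu)}{(m+\nu)^3}>0 .
$$
Write $\mathcal E(m)=F(m,\nu(m))$. Then (C.3) says that $\nu'\ge0$.

Both kinetic energies decrease with $m$, so the variational principle gives
$$
E_{\rm b}(m_2)\ge\mathcal E(m_2)\ge F\big(m_2,\nu(m_1)\big).
$$
Now choose the state so that $\mathcal E(m_1)\to E_{\rm b}(m_1)$. Then $\nu(m_1)\to\mu(m_1)$, because (5.1) is the solution of $E_{\rm b}=F(m,\mu)$ with $\mu<m$. This proves (5.2) and the monotonicity of $\mu$.

*Finite-size law.* The upper bound in (5.3) follows from $U<m^2r/(r+m)^2$. For the lower bound, take a half sine wave on an interval of length $\delta m$ ending at $\min(L,m)$. Since $K_{\rm rel}\le K$, its kinetic energy is at most $\pi^2/(\delta^2m^3)$. By (C.1), $u/(r+m)\to1$ uniformly as $m\to\infty$. Letting first $m\to\infty$ and then $\delta\to0$ gives (5.3).
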